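\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\mf}{\mathcal{M}(E)}
\newcommand{\mfo}{\mathcal{M}^{0}(E)}
\newcommand{\bb}{\mathcal{B}_{b}(E)}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tp}{\widetilde{\varphi}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\bto}{\stackrel{b}{\to}}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks

\title{\bf Sharp criteria and rates for the fluctuations of supercritical non-local branching superprocesses}
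\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a supercritical superprocess with non-local branching whose mean semigroup has a Perron--Frobenius eigentriplet $(\lambda,\varphi,\tp)$, and let $W$ be the limit of the martingale $\e^{-\lambda t}\la\varphi,X_t\ra$. T.~Yang proved a trichotomy for the fluctuation
$$Y_t(f)=\e^{\lambda t/2}\big(\e^{-\lambda t}\la f,X_t\ra-\la f,\tp\ra W\big)$$
when its mean has a prescribed asymptotic form. In the critical case that result also requires a positive probability of extinction and, in general, fourth moments.

We assume second moments only and treat every bounded measurable $f$. We prove a non-asymptotic bound on the Wasserstein distance between $Y_t(f)$ and $\sigma_f(t)\sqrt{W}N$, where $N$ is an independent standard normal variable and $\sigma_f^2(t)$ is an explicit truncated variance. It follows that, for some normalization, $Y_t(f)$ converges to $\sqrt WN$ in Wasserstein distance from every initial measure if and only if its mean divided by $\sigma_f(t)$ tends to zero boundedly and pointwise. We also give exact criteria for uniform weak convergence and for $L^2$ convergence. In the critical case the extra hypotheses are removed and the optimal rate $t^{-1/2}$ is obtained. The true variance can replace the truncated one under an $L^2\log L$ condition, but not under $L^2(\log L)^p$ for any $p<1$.
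\end{abstract}

\section{Introduction}\label{sec1}

A superprocess describes a continuum of mass that moves and reproduces at random. Its branching is called non-local when offspring may be placed away from the parent. We refer to \cite{Li} for the general theory.

Let $X$ be such a process on a Luzin space $E$. Suppose that its mean semigroup $T_t$ has a leading eigenvalue $\lambda>0$, with right eigenfunction $\varphi$ and left eigenmeasure $\tp$. Under a second moment condition, $\e^{-\lambda t}\la f,X_t\ra$ tends in $L^2$ to $\la f,\tp\ra W$, where $W=\lim_t \e^{-\lambda t}\la\varphi,X_t\ra$. The subject of this paper is the rescaled error
\begin{equation}\label{eq:Y}
Y_t(f):=\e^{\lambda t/2}\big(\e^{-\lambda t}\la f,X_t\ra-\la f,\tp\ra W\big),\qquad t>0,
\end{equation}
whose mean we denote by $u_t(x):=\pp_{\delta_x}[Y_t(f)]$.

For particle systems, the division of such fluctuations into small, critical and large branching cases goes back to \cite{KS,Athreya}; see also \cite{Janson,RSZ17a}. Two recent papers treat non-local branching Markov processes. Dean and Horton \cite{DH} prove functional limit theorems under fourth moments, when $T_t$ is dominated by finitely many finite-dimensional generalized eigenspaces. Cloez and Zalduendo \cite{CZ} replace the spectral hypothesis by a bound on the spectral gap. Under fourth moments they obtain a rate of convergence in the small case, and a limit theorem without a rate in the critical case.

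For superprocesses with local branching, the three cases were studied in \cite{Milos,RSZ15,RSZ17b}. The work closest to ours is that of Yang \cite{Y25} on non-local branching. Its main result, \cite[Theorem 1.7]{Y25}, gives a mixed Gaussian limit if $u_t$ decays exponentially. It gives a mixed Gaussian limit if $t^{-r}u_t$ converges uniformly, provided that extinction has positive probability and, when $r>0$, that the branching has fourth moments. It gives an $L^2$ limit if $t^{-r}\e^{-\delta t}u_t$ converges uniformly for some $\delta>0$. The same three classes of test functions, and fourth moments in the critical case, appear in the later paper \cite{Y26} on occupation times. For laws of the iterated logarithm, see \cite{HY}.

These classes do not exhaust the bounded functions. Here we make no assumption on the form of $u_t$ and use second moments only. With $\sigma_f^2(t)$ the truncated variance defined in \eqref{eq:sigma} below, our results are as follows.
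\begin{itemize}
\item For every $f$ and $t$, the Wasserstein distance between $Y_t(f)$ and $\sigma_f(t)\sqrt WN$, maximized over the starting point, is at least $\|u_t\|_\infty$. It is at most a constant times $|\la f,\tp\ra|+\sup_{0<s\le t}\|u_s\|_\infty$ (Theorem \ref{thm1}).
\item The central limit theorem holds in Wasserstein distance, from every initial measure, exactly when $u_t/\sigma_f(t)\to0$ boundedly and pointwise. There are similar exact criteria for uniform weak convergence and for $L^2$ convergence (Theorem \ref{thm2}).
\item The critical case of \cite{Y25} holds without the extinction and fourth moment hypotheses, with the optimal rate $t^{-1/2}$ (Corollary \ref{cor}).
\item The truncation can be dropped under an $L^2\log L$ condition, and no smaller power of the logarithm suffices (Propositions \ref{prop:log} and \ref{prop:trunc}).
\end{itemize}

The proof uses Lindeberg's replacement method for martingales, as in \cite{Bolthausen,Rollin}. The difficulty is that the limiting variance contains $W$, which is not known at any finite time. On the $k$th time step we replace $W$ by its conditional expectation at time $k$. The cost is measured by the total variation distance between two centred normal laws. This distance is scale invariant, so the cost does not grow with $\sigma_f(t)$. Time-dependent truncation of offspring sizes goes back to \cite{AH}. Truncated variances and the $L^2\log L$ condition have classical counterparts for sums of independent variables \cite{FKK,Heyde}.

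The rest of this section contains the model, the results and some examples. Section \ref{sec2} collects moment estimates and a Dynkin formula. Theorem \ref{thm1} is proved in Section \ref{sec3}, and the limit theorems in Section \ref{sec4}. The examples are verified in Section \ref{sec5}. The Appendix deals with the cumulant equation for imaginary arguments.

\textbf{Notation:} We write $\bb$ for the bounded real Borel functions on $E$, with supremum norm $\|\cdot\|$. We write $\mf$ for the finite measures on $E$, and put $\mfo:=\mf\setminus\{0\}$, $\la f,\mu\ra:=\int f\,\ud\mu$ and $M_\mu:=1+\la1,\mu\ra$. The relation $f_t\bto f$ means that $f_t\to f$ pointwise and $\limsup_t\|f_t\|<\infty$. A constant $c$ depends only on the superprocess, while $C$ may also depend on other fixed data. Both may change from line to line. Throughout, $N$ is a standard normal variable independent of $X$.

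\subsection{Non-local branching superprocess}\label{sec1.1}

Let $(P_t)$ be the semigroup of a Borel right process on $E$, and let
$$\psi(x,f)=a(x)f(x)+b(x)f(x)^2-\int_Ef(y)\eta(x,\ud y)+\int_{\mfo}\big(\e^{-\la f,\nu\ra}-1+\nu(\{x\})f(x)\big)H(x,\ud\nu).$$
Here $a,b\in\bb$ and $b\ge0$. The kernels $\eta$ and $(\la1,\nu\ra\wedge\la1,\nu\ra^2+\la1,\nu_x\ra)H(x,\ud\nu)$ are bounded, where $\nu_x$ is the restriction of $\nu$ to $E\setminus\{x\}$. The $(P_t,\psi)$-superprocess is the Markov process on $\mf$ such that, for $0\le f\in\bb$,
\begin{equation}\label{eq:V}
\pp_\mu\big[\e^{-\la f,X_t\ra}\big]=\e^{-\la V_tf,\mu\ra},\qquad V_tf=P_tf-\int_0^tP_{t-s}[\psi(\cdot,V_sf)]\,\ud s .
\end{equation}
We take a right continuous realization \cite[Theorem 5.12]{Li}, with natural filtration $(\F_t)_{t\le\infty}$. By \cite[Proposition 2.27]{Li}, $\pp_\mu[\la f,X_t\ra]=\la T_tf,\mu\ra$. Here $(T_t)$ is the locally bounded semigroup of kernels that solves $T_tf=P_tf+\int_0^tP_{t-s}BT_sf\,\ud s$, with
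$$Bf(x):=-a(x)f(x)+\int_Ef(y)\eta(x,\ud y)+\int_{\mfo}\la f,\nu_x\ra H(x,\ud\nu).$$

\subsection{Assumptions and main results}\label{sec1.2}

The following two assumptions are in force throughout.

\begin{assumption}\label{AS1}
There are $\lambda>0$, a strictly positive $\varphi\in\bb$ and $\tp\in\mf$ with $\la\varphi,\tp\ra=1$, such that $T_t\varphi=\e^{\lambda t}\varphi$ and $\tp T_t=\e^{\lambda t}\tp$ for all $t$, and
$$\lim_{t\to\infty}\ \sup_{\|f\|\le1}\big\|\e^{-\lambda t}T_tf-\la f,\tp\ra\varphi\big\|=0 .$$
\end{assumption}

\begin{assumption}\label{AS2}
$\sup_{x\in E}\int_{\mfo}\la1,\nu\ra^2H(x,\ud\nu)<\infty$.
\end{assumption}

Assumption \ref{AS1} is condition (H2) of \cite{Y26}, and is weaker than \cite[Assumption 1.1]{Y25}. The fine continuity condition on $\psi$ imposed in those papers is not needed here. For $s\ge0$ and $f\in\bb$ put
$$\vartheta_s[f](x):=2b(x)f(x)^2+\int_{\{\la1,\nu\ra\le\e^{\lambda s/2}\}}\la f,\nu\ra^2H(x,\ud\nu),$$
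and let $\vartheta[f]$ be the same expression with the integral taken over all of $\mfo$. By \cite[Proposition 2.38]{Li},
\begin{equation}\label{eq:var}
\Var_\mu[\la f,X_t\ra]=\int_0^t\la T_s\vartheta[T_{t-s}f],\mu\ra\,\ud s .
\end{equation}
Suppose $g\in\bb$ satisfies $T_tg=\e^{\beta t}g$ for all $t$, with $\beta>\lambda/2$. By \eqref{eq:var}, the martingale $\e^{-\beta t}\la g,X_t\ra$ is bounded in $L^2(\pp_\mu)$. We call its limit $W^g_\infty$. In particular, $W_t:=\e^{-\lambda t}\la\varphi,X_t\ra$ tends to $W:=W^\varphi_\infty$, and $\pp_\mu[W]=\la\varphi,\mu\ra$.

By a \emph{linear functional} we mean a finite sum
$$Z=\sum_j\la f_j,X_{t_j}\ra+\sum_iW^{g_i}_\infty,$$
where $t_j>0$, $f_j,g_i\in\bb$ and $T_tg_i=\e^{\beta_it}g_i$ with $\beta_i>\lambda/2$. It is \emph{elementary} if the second sum is empty. The \emph{profile} of $Z$ (in this representation) is
$$h_s:=\sum_{j:\,t_j>s}T_{t_j-s}f_j+\sum_i\e^{-\beta_is}g_i,\qquad s\ge0 .$$
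Thus $Z_s:=\pp_\mu[Z\,|\,\F_s]=\sum_{j:\,t_j\le s}\la f_j,X_{t_j}\ra+\la h_s,X_s\ra$. We set
$$\mm(Z):=\sup_{s\ge0}\e^{\lambda s/2}\|h_s\|,\qquad \sigma^2_\tau(Z):=\int_\tau^\infty\e^{\lambda s}\la\vartheta_s[h_s],\tp\ra\,\ud s .$$

The main example is $Y_t(f)$. Put $\widehat f:=f-\la f,\tp\ra\varphi$, and extend the mean $u$ to all real times by
$$u_s:=\e^{-\lambda s/2}T_s\widehat f\quad(s>0),\qquad u_s:=-\la f,\tp\ra\e^{\lambda s/2}\varphi\quad(s\le0).$$
The profile of $Y_t(f)$ is $h_s=\e^{-\lambda s/2}u_{t-s}$. Hence $\mm(Y_t(f))=m_f(t):=\sup_{s\le t}\|u_s\|$, and $\sigma_0(Y_t(f))=\sigma_f(t)$, where
\begin{equation}\label{eq:sigma}
\sigma_f^2(t):=\int_{-\infty}^t\la\vartheta_{t-s}[u_s],\tp\ra\,\ud s\ \le\ v_f^2(t):=\int_{-\infty}^t\la\vartheta[u_s],\tp\ra\,\ud s=\Var_{\tp}[Y_t(f)] .
\end{equation}
Both $\sigma_f$ and $v_f$ are nondecreasing, and they have the same limit $\rho_f\in[0,\infty]$. If $\rho_f=0$, then $Y_t(f)=0$ $\pp_{\tp}$-a.s.\ for every $t$.

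The Wasserstein distance under $\pp_\mu$ is
$$d_\mu(Z,Z'):=\sup\big\{|\pp_\mu[F(Z)-F(Z')]|:\ F\text{ is $1$-Lipschitz}\big\}.$$
Convergence in $d_\mu$ amounts to convergence in distribution together with convergence of first absolute moments. Adding the restriction $|F|\le1$ gives a distance $d^b_\mu$, which metrizes convergence in distribution. We write $Z^t\Rightarrow\sigma\sqrt WN$ if, for every $\mu\in\mf$, the convergence holds both in $d_\mu$ and stably. Stable convergence means that $\pp_\mu[\zeta F(Z^t)]\to\pp_\mu[\zeta F(\sigma\sqrt WN)]$ for all bounded $\F_\infty$-measurable $\zeta$ and bounded Lipschitz $F$.

\begin{theorem}[Gaussian approximation]\label{thm1}
There is a sequence $\omega(\tau)$, $\tau=0,1,2,\dots$, which depends only on the superprocess and tends to $0$, with the following property. For every linear functional $Z$, every $\mu\in\mf$, every $1$-Lipschitz $F$ and every $\F_\tau$-measurable $\zeta$ with $|\zeta|\le1$,
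\begin{equation}\label{eq:main}
\Big|\pp_\mu\Big[\zeta\Big(F(Z)-F\big(Z_\tau+\sigma_\tau(Z)\sqrt WN\big)\Big)\Big]\Big|\le\omega(\tau)\,M_\mu\,\mm(Z).
\end{equation}
In particular, for all $f\in\bb$ and $t>0$,
\begin{equation}\label{eq:two}
|\la u_t,\mu\ra|\ \le\ d_\mu\big(Y_t(f),\sigma_f(t)\sqrt WN\big)\ \le\ c\,M_\mu\sup_{s\le t}\|u_s\| .
\end{equation}
\end{theorem}

In the next theorem $A$ denotes a strictly positive deterministic function, and limits are taken as $t\to\infty$.

\begin{theorem}\label{thm2}
Let $f\in\bb$ with $\rho_f>0$.
\begin{description}
\item{(i)} There is an $A$ with $d_\mu(Y_t(f)/A(t),\sqrt WN)\to0$ for every $\mu\in\mf$ if and only if
\begin{equation}\label{eq:crit}
u_t/\sigma_f(t)\bto0 .
\end{equation}
In that case $A(t)\sim\sigma_f(t)$ and $Y_t(f)/\sigma_f(t)\Rightarrow\sqrt WN$.

\item{(ii)} There is an $A$ with $\sup_{x\in E}d^b_{\delta_x}(Y_t(f)/A(t),\sqrt WN)\to0$ if and only if $\|u_t\|/\sigma_f(t)\to0$.

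Moreover, suppose that $\|u_t\|=O(\sigma_f(t))$. If $Y_t(f)/A(t)$ tends to $\sqrt WN$ in distribution under $\pp_{\delta_x}$ for some $A$ and $x$, then $u_t(x)/\sigma_f(t)\to0$.

\item{(iii)} For a given $A$, the following are equivalent.

(a) $Y_t(f)/A(t)$ converges in $L^2(\pp_\mu)$ for every $\mu\in\mf$, and the limit is not $\pp_{\tp}$-a.s.\ constant.

(b) $u_t/A(t)\bto f^*$, where $\la\vartheta[f^*],\tp\ra>0$ and, for some $\beta>\lambda/2$, $T_sf^*=\e^{\beta s}f^*$ for all $s$.

In that case the limit is $W^{f^*}_\infty$.
\end{description}
\end{theorem}

\begin{corollary}[Small and critical branching]\label{cor}
Let $f\in\bb$ and $r\ge0$.
\begin{description}
\item{(i)} Let $\rho\in[0,\infty)$. If $\rho_f=\rho$ and $u_t\bto0$, then $Y_t(f)\Rightarrow\rho\sqrt WN$. For $\rho>0$ the converse also holds.

\item{(ii)} If $\|u_t\|=O(t^r)$ and $t^{-r-1/2}v_f(t)\to\varsigma$, then $t^{-r-1/2}Y_t(f)\Rightarrow\varsigma\sqrt WN$. If also $\varsigma>0$, then $\sigma_f(t)\sim v_f(t)$ and, for large $t$,
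\begin{equation}\label{eq:rate}
d_\mu\big(Y_t(f)/\sigma_f(t),\sqrt WN\big)\le CM_\mu\,t^{-1/2}.
\end{equation}

\item{(iii)} Suppose $t^{-r}u_t\bto f^*$, and put $\varrho^2:=\la\vartheta[f^*],\tp\ra$. Then (ii) applies with $\varsigma=\varrho/\sqrt{1+2r}$. If $\varrho>0$ and $\la f^*,\mu\ra\ne0$, the left side of \eqref{eq:rate} has exact order $t^{-1/2}$. Furthermore, under every $\pp_\mu$ and in the sense of finite dimensional distributions,
$$\big(t^{-r-1/2}Y_{tw}(f)\big)_{w>0}\longrightarrow\Big(\varrho\sqrt W\int_0^w(w-p)^r\,\ud \mathsf B_p\Big)_{w>0},$$
where $\mathsf B$ is a Brownian motion independent of $W$.
\end{description}
\end{corollary}

\begin{proposition}\label{prop:log}
Suppose that
\begin{equation}\label{eq:log}
\int_E\tp(\ud x)\int_{\mfo}\la1,\nu\ra^2\big(\log^+\la1,\nu\ra\big)^p\,H(x,\ud\nu)<\infty
\end{equation}
holds with $p=1$. Then $u_t/v_f(t)\bto0$ implies $\sigma_f(t)\sim v_f(t)$. Consequently $v_f$ may replace $\sigma_f$ in Theorem \ref{thm2}(i) and in the first assertion of Theorem \ref{thm2}(ii).
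\end{proposition}

\begin{remark}\rm
(i) Test functions are classified in \cite{Y25} by the parameter
$$\epsilon(f)=\frac\lambda2-\limsup_{t\to\infty}\frac1t\log\|u_t/\varphi\| .$$
If $\epsilon(f)>\lambda/2$, then $\|u_t\|$ decays exponentially, so Corollary \ref{cor}(i) contains \cite[Theorem 1.7(i)]{Y25}. Corollary \ref{cor}(iii) contains \cite[Theorem 1.7(ii)]{Y25}. Theorem \ref{thm2}(iii) weakens the sufficient condition for a non-degenerate $L^2$ limit in \cite[Theorem 1.7(iii)]{Y25} to one that is also necessary.

(ii) When $\|u_t\|=O(\sigma_f(t))$, Theorem \ref{thm2} shows that \eqref{eq:crit} is also the exact criterion for convergence in distribution under every $\pp_{\delta_x}$. Without this bound, \eqref{eq:crit} is sufficient for such convergence but not necessary (Proposition \ref{prop:drift}), and we do not give an exact criterion. We also do not address tightness in path space.
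\end{remark}

\subsection{Applications and examples}\label{sec1.3}

Consider first the multitype superdiffusion in a bounded domain studied in \cite[Section 1.3]{Y25}. In the critical case, \cite[Proposition 1.9]{Y25} states that $\|t^{-r}u_t-\sum_j\e^{i\theta_jt}F_j\|\to0$, for an integer $r\ge0$, finitely many distinct $\theta_j\in\R$ and bounded complex functions $F_j$. Then $t^{-1-2r}v_f^2(t)$ converges, by the Riemann--Lebesgue lemma. So Corollary \ref{cor}(ii) gives the central limit theorem of \cite[Proposition 1.11(i)]{Y25} without its fourth moment and extinction hypotheses.

In the three models below, Assumptions \ref{AS1} and \ref{AS2} hold with $\lambda=2$ and $\varphi=1$. The first is of ``house of cards'' type (compare \cite{CZ}). It shows that the case $\epsilon(f)=\lambda/2$ includes normalizations other than $t^{r+1/2}$, $r\ge0$, and that the central limit theorem can fail in this case.

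\begin{proposition}\label{prop:cards}
Let $E=[0,1]\times\{-1,1\}$, $\psi(x,f)=-2f(x)+f(x)^2$, $\alpha>0$ and $\tp(\ud y\times\{\pm1\})=\frac\alpha2y^{\alpha-1}\ud y$. From $(y,j)$ the motion jumps at rate $1+y$ to a point $(y',j')$ whose law is proportional to $(1+y')\tp$. Let $f(y,j)=j1_{\{y>0\}}$. Then $\epsilon(f)=\lambda/2$ and $Y_t(f)/\sigma_f(t)\Rightarrow\sqrt WN$, where
$$\sigma_f^2(t)\sim\begin{cases}\frac{\Gamma(1+\alpha)}{1-\alpha}(2t)^{1-\alpha},&\alpha<1,\\ \log t,&\alpha=1,\\ \alpha/(\alpha-1),&\alpha>1.\end{cases}$$
The convergence is uniform in the starting point if and only if $\alpha\le1$. If $\alpha>1$ and $g(y,j)=j$, then $\epsilon(g)=\lambda/2$, but there is no $A$ for which $Y_t(g)/A(t)$ tends to $\sqrt WN$ in distribution under $\pp_{\delta_{(0,1)}}$.
\end{proposition}

The second model shows that the standard deviation can be the wrong normalization, even though all second moments are finite and the mean is negligible.

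\begin{proposition}\label{prop:trunc}
For every $p\in(0,1)$ there are a superprocess on $E=\mathbb Z$ satisfying \eqref{eq:log}, a function $f\in\bb$ and a constant $c_*\in(0,1)$ such that $\|u_t\|/v_f(t)\to0$ and $Y_t(f)/v_f(t)\Rightarrow c_*\sqrt WN$.
\end{proposition}

The third shows that $\epsilon(f)<\lambda/2$ does not exclude a Gaussian limit. It also shows that $d_\mu$ cannot be replaced by $d^b_\mu$ in Theorem \ref{thm2}(i).

\begin{proposition}\label{prop:drift}
Let $E=[0,\infty)$ and $\psi(x,f)=-2f(x)+f(x)^2$. The motion drifts towards $0$ at unit speed, jumps to $0$ at rate $1/2$, and stays at $0$. Let $f=1+1_{(0,1]}$. Then $\epsilon(f)<\lambda/2$ and $\|u_t\|/\sigma_f(t)\to\infty$, but $Y_t(f)$ tends to $\sqrt WN$ in distribution under every $\pp_\mu$.
\end{proposition}

\section{Preliminaries}\label{sec2}

\subsection{First order estimates}

\begin{lemma}\label{lem:lln}
There is $\gamma\in(0,\lambda/2)$ such that, for all $f\in\bb$, $\mu\in\mf$ and $0\le t\le s$,
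\begin{gather}
\|T_t\widehat f\|\le c\,\e^{(\lambda-\gamma)t}\|f\|,\qquad\|T_tf\|\le c\,\e^{\lambda t}\|f\|,\label{eq:gap}\\
\pp_\mu|W-W_t|\le cM_\mu\e^{-\gamma t},\qquad
\pp_\mu\big|\e^{-\lambda s}\la f,X_s\ra-\la f,\tp\ra W_t\big|\le cM_\mu\|f\|\e^{-\gamma t}.\label{eq:lln}
\end{gather}
\end{lemma}

\begin{proof}
The operators $R_tf:=\e^{-\lambda t}T_t\widehat f$ satisfy $R_{t+s}=R_tR_s$. Their norms are locally bounded and tend to $0$, so they decay exponentially. This gives \eqref{eq:gap}, and we may decrease $\gamma$ so that $\gamma<\lambda/2$.

By \eqref{eq:var}, for $t\le s\le\infty$,
$$\pp_\mu[(W_s-W_t)^2]=\int_t^s\e^{-2\lambda p}\la T_p\vartheta[\varphi],\mu\ra\,\ud p\le cM_\mu\e^{-\lambda t}.$$
The variable $\e^{-\lambda s}\la\widehat f,X_s\ra$ has mean at most $cM_\mu\|f\|\e^{-\gamma s}$ in absolute value. Its variance is at most
$$cM_\mu\|f\|^2\int_0^s\e^{-\lambda p}\e^{-2\gamma(s-p)}\ud p\le cM_\mu\|f\|^2\e^{-2\gamma s}.$$
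Since $\e^{-\lambda s}\la f,X_s\ra=\e^{-\lambda s}\la\widehat f,X_s\ra+\la f,\tp\ra W_s$, we obtain \eqref{eq:lln}.
\end{proof}

The error caused by truncation will be controlled by
$$\kappa_s(x):=\int_{\mfo}\big(z_s(\nu)^{5/2}\wedge z_s(\nu)^{3/2}\big)H(x,\ud\nu),\qquad z_s(\nu):=\e^{-\lambda s/2}\la1,\nu\ra .$$

\begin{lemma}\label{lem:K}
The function $K(s):=\e^{\lambda s}\la\kappa_s,\tp\ra+\e^{-\gamma s/2}$ is integrable on $(0,\infty)$, and $\pp_\mu[\la\kappa_s,X_s\ra]\le cM_\mu K(s)$.
\end{lemma}

\begin{proof}
We have $\e^{\lambda s}(z_s^{5/2}\wedge z_s^{3/2})=\la1,\nu\ra^2(z_s\wedge z_s^{-1})^{1/2}$, and $\int_\R(z_s\wedge z_s^{-1})^{1/2}\ud s=8/\lambda$ for every $\nu\ne0$. By Assumption \ref{AS2}, $K$ is integrable and $\e^{\lambda s}\|\kappa_s\|\le c$. Then \eqref{eq:gap} gives $T_s\kappa_s\le\e^{\lambda s}\la\kappa_s,\tp\ra\varphi+c\,\e^{-\gamma s}$.
\end{proof}

\subsection{A Dynkin formula for linear functionals}

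Let $Z$ be a linear functional with profile $h$. If no $t_j$ lies in $(s,t)$, then with $g:=h_t+\sum_{j:\,t_j=t}f_j$ we have
\begin{equation}\label{eq:incr}
Z_t-Z_s=\la g,X_t\ra-\la T_{t-s}g,X_s\ra,\qquad h_p=T_{t-p}g\quad(s\le p<t).
\end{equation}
By \eqref{eq:var}, the Markov property and the orthogonality of martingale increments, it follows that for all $0\le s\le t\le\infty$,
\begin{equation}\label{eq:qv}
\pp_\mu\big[(Z_t-Z_s)^2\,\big|\,\F_s\big]=\int_s^t\la T_{p-s}\vartheta[h_p],X_s\ra\,\ud p .
\end{equation}
Here $Z_\infty=Z$. Note also that $Z_0=\la h_0,\mu\ra$ under $\pp_\mu$.

Let $Q_vF(y):=\mathrm E[F(y+\sqrt vN)]$, $v\ge0$, be the heat semigroup. For $F\in C^2(\R)$ with $F''$ bounded, put
$$\mathcal A_sF(y,x):=b(x)h_s(x)^2F''(y)+\int_{\mfo}\big(F(y+\la h_s,\nu\ra)-F(y)-\la h_s,\nu\ra F'(y)\big)H(x,\ud\nu).$$
The next lemma takes the place of the stochastic integral representation used in \cite{Y25}.

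\begin{lemma}\label{lem:dynkin}
Let $Z$ be elementary, let $v:[0,t]\to[0,\infty)$ be Lipschitz, and let $F\in C^2(\R)$ with $F''$ bounded. Then
\begin{equation}\label{eq:dynkin}
\pp_\mu\big[Q_{v(t)}F(Z_t)-Q_{v(0)}F(Z_0)\big]=\int_0^t\pp_\mu\Big[\big\la\mathcal A_sQ_{v(s)}F(Z_s,\cdot),X_s\big\ra+\tfrac12v'(s)Q_{v(s)}F''(Z_s)\Big]\ud s .
\end{equation}
\end{lemma}

\begin{proof}
First take $F(y)=\e^{i\theta y}$. Then $Q_vF=\e^{-\theta^2v/2}F$ and $\mathcal A_sF(y,\cdot)=\e^{i\theta y}\psi_0(-i\theta h_s)$, with $\psi_0$ as in the Appendix. By the product rule, it suffices to show that for all $t\ge0$,
\begin{equation}\label{eq:char}
\pp_\mu\big[\e^{i\theta Z_t}-\e^{i\theta Z_0}\big]=\int_0^t\pp_\mu\big[\e^{i\theta Z_p}\la\psi_0(-i\theta h_p),X_p\ra\big]\ud p .
\end{equation}
Let $[s,s+\delta]\subset[0,t]$ have no $t_j$ in its interior, and let $g$ be as in \eqref{eq:incr} for this interval. Let $w$ be the function given by Lemma \ref{lem:complex} for $\theta g$. Then
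$$\pp_\mu\big[\e^{i\theta(Z_{s+\delta}-Z_s)}\,\big|\,\F_s\big]=\exp\Big\{\int_0^\delta\la T_p\psi_0(w_{\delta-p}),X_s\ra\,\ud p\Big\}.$$
The exponent has nonpositive real part, and its modulus is at most $C\delta\la1,X_s\ra$. Also $\|w_{\delta-p}+i\theta h_{s+p}\|\le C\delta$ for $0\le p<\delta$, by Lemma \ref{lem:complex} and \eqref{eq:lip}. The constants do not depend on $s$ or $\delta$. Using \eqref{eq:lip} again, we see that the conditional expectation equals
$$1+\int_s^{s+\delta}\pp_\mu\big[\la\psi_0(-i\theta h_p),X_p\ra\,\big|\,\F_s\big]\ud p+O\big(\delta^2(1+\la1,X_s\ra^2)\big).$$
Multiply by $\e^{i\theta Z_s}$ and take expectations. By \eqref{eq:qv} and the Cauchy--Schwarz inequality, replacing $\e^{i\theta Z_s}$ by $\e^{i\theta Z_p}$ inside the integral costs $O(\delta^{3/2})$. Sum over a partition of $[0,t]$ that contains all $t_j\le t$, and let its mesh tend to $0$. This proves \eqref{eq:char}.

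For these exponentials the integrands in \eqref{eq:dynkin} are bounded by $C\theta^2(1+\la1,X_s\ra)$. So Fourier inversion gives \eqref{eq:dynkin} for $F\in C_c^\infty(\R)$. A general $F$ is the locally uniform limit, together with two derivatives, of functions $F_n\in C^\infty_c(\R)$ with $\sup_n\|F_n''\|<\infty$. We have $|F_n(y)|\le C(1+y^2)$, and the integrand in the definition of $\mathcal A_sQ_vF_n$ is bounded by $C\la1,\nu\ra^2$. Dominated convergence completes the proof.
\end{proof}

\section{Gaussian approximation of linear functionals}\label{sec3}

For $w,w'\ge0$ put $\pi(w,w'):=|w-w'|/(w\vee w')\in[0,1]$, with $\pi(0,0):=0$.

\begin{lemma}\label{lem:tv}
For every bounded measurable $G:\R\to\R$ and all $p,w,w'\ge0$,
$$\|Q_{pw}G-Q_{pw'}G\|\le2\|G\|\,\pi(w,w'),\qquad\|wQ_{pw}G-w'Q_{pw'}G\|\le3\|G\|\,|w-w'| .$$
\end{lemma}

\begin{proof}
We may assume $p>0$ and $0<w<w'$. The centred normal densities $n_v$ of variance $v$ satisfy $n_{pw'}\ge\sqrt{w/w'}\,n_{pw}$. Hence
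$$\int|n_{pw}-n_{pw'}|=2\int(n_{pw}-n_{pw'})^+\le2\big(1-\sqrt{w/w'}\big)\le2\pi(w,w').$$
The second bound follows from the first, because $w\,\pi(w,w')\le|w-w'|$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1}:}
For $t$ larger than $\tau$ and all $t_j$, the variable $Z_t$ is an elementary linear functional with profile $h_s1_{\{s<t\}}$. Since $Z_t\to Z$ in $L^2$, we may assume that $Z$ is elementary. The case $\mm(Z)=0$ is trivial by \eqref{eq:qv}. Since $\mm$ and $\sigma_\tau$ are homogeneous, we may assume $\mm(Z)=1$, so that $\|h_s\|\le\e^{-\lambda s/2}$. Put
$$q(s):=\e^{\lambda s}\la\vartheta_s[h_s],\tp\ra\le c,\qquad\Sigma_s:=\int_s^\infty q(p)\,\ud p .$$
Fix $\varepsilon\in(0,1]$ and let $G:=Q_{\varepsilon^2}F$. Then
$$\|G-F\|\le\varepsilon,\qquad\|G'\|\le1,\qquad\|G''\|+\|G'''\|\le c\,\varepsilon^{-2}.$$
The bounds on the derivatives also hold for every $Q_vG$. For integers $k\ge\tau$ and $w\ge0$ define
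$$D_k(w):=Q_{w\Sigma_{k+1}}G(Z_{k+1})-Q_{w\Sigma_k}G(Z_k).$$
For large $k$ we have $Z_k=Z$ and $\Sigma_k=0$. Since $N$ is independent of $X$, telescoping gives
\begin{equation}\label{eq:tele}
\pp_\mu\Big[\zeta\Big(G(Z)-G\big(Z_\tau+\sigma_\tau(Z)\sqrt WN\big)\Big)\Big]=\sum_{k\ge\tau}\pp_\mu[\zeta D_k(W)].
\end{equation}

\smallskip
\noindent{\it Step 1.} We estimate $\pp_\mu[\zeta D_k(W_k)]$. Note that $|\la h_s,\nu\ra|\le z_s(\nu)$. Use Taylor's formula where $z_s(\nu)\le1$, and the bound on the first derivative where $z_s(\nu)>1$. For all $v,y,x$ this gives
\begin{align}
\big|\mathcal A_sQ_vG(y,x)-\tfrac12Q_vG''(y)\,\vartheta_s[h_s](x)\big|
&\le\int_{\mfo}\big(c\,\varepsilon^{-2}z_s^31_{\{z_s\le1\}}+2z_s1_{\{z_s>1\}}\big)H(x,\ud\nu)\nonumber\\
&\le c\,\varepsilon^{-2}\kappa_s(x).\label{eq:taylor}
\end{align}
Given $\F_k$, the variable $Z$ is a constant plus an elementary linear functional of $(X_{k+s})_{s\ge0}$ with profile $(h_{k+s})_{s\ge0}$, and $W_k$ is a constant. So we may apply Lemma \ref{lem:dynkin} under $\pp_{X_k}$ on $[0,1]$, with $v(s)=W_k\Sigma_{k+s}$. Together with \eqref{eq:taylor}, this yields
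$$\pp_\mu\big|\pp_\mu[D_k(W_k)\,|\,\F_k]\big|\le c\,\varepsilon^{-2}\int_k^{k+1}\pp_\mu\Big[\la\kappa_s,X_s\ra+\big|\la\vartheta_s[h_s],X_s\ra-q(s)W_k\big|\Big]\ud s .$$
Apply Lemma \ref{lem:K} to the first term. To the second, apply \eqref{eq:lln} with the function $\e^{\lambda s}\vartheta_s[h_s]$, whose norm is at most $c$. As $\zeta$ is $\F_k$-measurable, we get
\begin{equation}\label{eq:step1}
|\pp_\mu[\zeta D_k(W_k)]|\le c\,\varepsilon^{-2}M_\mu\int_k^{k+1}K(s)\,\ud s .
\end{equation}

\smallskip
\noindent{\it Step 2.} We compare $D_k(W)$ with $D_k(W_k)$. By the heat equation,
$$D_k(w)=\int_{Z_k}^{Z_{k+1}}Q_{w\Sigma_{k+1}}G'(y)\,\ud y-\frac12\int_{\Sigma_{k+1}}^{\Sigma_k}w\,Q_{pw}G''(Z_k)\,\ud p .$$
Write $\xi_k:=Z_{k+1}-Z_k$ and $\pi_k:=\pi(W,W_k)$. Since $\Sigma_k-\Sigma_{k+1}\le c$, Lemma \ref{lem:tv} gives
$$|D_k(W)-D_k(W_k)|\le2|\xi_k|\pi_k+c\,\varepsilon^{-2}|W-W_k| .$$
This bound does not involve the remaining variance $\Sigma_{k+1}$, which may be arbitrarily large.

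Let $U_k:=\e^{-\lambda k}\la1,X_k\ra$. By \eqref{eq:qv}, $\pp_\mu[\xi_k^2\,|\,\F_k]\le c\,U_k$. In particular $\xi_k=0$ a.s.\ on $\{U_k=0\}$. By the Cauchy--Schwarz inequality,
$$\pp_\mu[|\xi_k|\pi_k]\le\pp_\mu\big[\xi_k^2/U_k;\,U_k>0\big]^{1/2}\,\pp_\mu[U_k\pi_k^2]^{1/2}\le c\,\pp_\mu[U_k\pi_k]^{1/2}.$$
Since $\pi_k\le1$ and $W_k\pi_k\le|W-W_k|$,
$$U_k\pi_k\le|U_k-\la1,\tp\ra W_k|+\la1,\tp\ra|W-W_k| .$$
By \eqref{eq:lln}, the right side has expectation at most $cM_\mu\e^{-\gamma k}$. Therefore
\begin{equation}\label{eq:step2}
\pp_\mu|D_k(W)-D_k(W_k)|\le c\,\varepsilon^{-2}M_\mu\e^{-\gamma k/2}\le c\,\varepsilon^{-2}M_\mu\int_k^{k+1}K(s)\,\ud s .
\end{equation}

\smallskip
\noindent{\it Step 3.} Put $I(\tau):=\int_\tau^\infty K(s)\,\ud s$. By \eqref{eq:tele}, \eqref{eq:step1} and \eqref{eq:step2}, the left side of \eqref{eq:main} is at most $2\varepsilon+c\,\varepsilon^{-2}M_\mu I(\tau)$. The choice $\varepsilon=(I(\tau)/I(0))^{1/3}$ proves \eqref{eq:main} with $\omega(\tau)=c\,I(\tau)^{1/3}$.

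For the upper bound in \eqref{eq:two}, take $\tau=0$ and $\zeta=1$, and note that $|Z_0|\le M_\mu\mm(Z)$. For the lower bound, take $F(y)=y$.\qed

\medskip
The necessity of our criteria will rest on the following moment bound. It involves only the truncated variance.

\begin{lemma}\label{lem:ui}
For every linear functional $Z$ and $x\in E$, $\ \pp_{\delta_x}[|Z|^{3/2}]\le c\,(\mm(Z)+\sigma_0(Z))^{3/2}$.
\end{lemma}

\begin{proof}
As above, we may assume that $Z$ is elementary and that $\mm(Z)+\sigma_0(Z)=1$. Let $F(y)=(1+y^2)^{3/4}$. Then $F''$ is bounded and $F'$ is H\"older continuous of order $1/2$. Splitting the integral at $z_s(\nu)=1$ gives $\mathcal A_sF\le c\,(\vartheta_s[h_s]+\kappa_s)$. By \eqref{eq:gap}, $T_s\vartheta_s[h_s]\le c\,(q(s)+\e^{-\gamma s})$, with $q$ as in the preceding proof. Lemma \ref{lem:dynkin} with $v=0$ and Lemma \ref{lem:K} now yield
$$\pp_{\delta_x}[F(Z)]\le F(h_0(x))+c\int_0^\infty(q(s)+K(s))\,\ud s\le c .\qedhere$$
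\end{proof}

\section{Criteria and rates of convergence}\label{sec4}

\begin{proposition}\label{prop:seq}
Let $Z^n$ be linear functionals with profiles $h^n$. Suppose that $\sup_n\mm(Z^n)<\infty$, that $h^n_s(x)\to0$ for all $s$ and $x$, and that $\sigma_0(Z^n)\to\sigma<\infty$. Then $Z^n\Rightarrow\sigma\sqrt WN$. If moreover $\|h_s^n\|\to0$ for all $s$, then $\sup_xd_{\delta_x}(Z^n,\sigma\sqrt WN)\to0$.
\end{proposition}

\begin{proof}
Fix $\tau$. By \eqref{eq:qv} and dominated convergence, $\sigma_\tau(Z^n)\to\sigma$ and
$$\pp_\mu[(Z^n_\tau)^2]=\la h^n_0,\mu\ra^2+\int_0^\tau\la T_s\vartheta[h^n_s],\mu\ra\,\ud s\to0 .$$
Hence, for $\F_\tau$-measurable $\zeta$ with $|\zeta|\le1$, Theorem \ref{thm1} gives
$$\limsup_{n\to\infty}\ \sup_{F\ 1\text{-Lipschitz}}\big|\pp_\mu\big[\zeta\big(F(Z^n)-F(\sigma\sqrt WN)\big)\big]\big|\le CM_\mu\,\omega(\tau).$$
Letting $\tau\to\infty$ with $\zeta$ fixed shows that the left side is $0$. The case $\zeta=1$ is convergence in $d_\mu$. Stable convergence follows by approximating a bounded $\F_\infty$-measurable $\zeta$ in $L^1$ by its conditional expectations. Under the additional hypothesis, these estimates are uniform over $\mu=\delta_x$, since $\pp_{\delta_x}[W]\le\|\varphi\|$.
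\end{proof}

\subsection{Necessary and sufficient conditions for a Gaussian limit}

In this subsection $\rho_f>0$. We write $Y_t=Y_t(f)$ and $S(t):=m_f(t)+\sigma_f(t)$.

\begin{lemma}\label{lem:record}
If $\|u_t\|=O(\sigma_f(t))$, then $S(t)=O(\sigma_f(t))$. Otherwise there are $t_n\to\infty$ such that $m_f(t_n)\le2\|u_{t_n}\|$ and $\sigma_f(t_n)=o(\|u_{t_n}\|)$.
\end{lemma}

\begin{proof}
Choose $t_0>0$ with $\sigma_f(t_0)>0$. The ratio $J(t):=\|u_t\|/\sigma_f(t)$ is locally bounded on $[t_0,\infty)$. Since $\sigma_f$ is nondecreasing,
\begin{equation}\label{eq:record}
m_f(t)\le\max\Big\{m_f(t_0),\ \sigma_f(t)\sup_{[t_0,t]}J\Big\},\qquad t\ge t_0 .
\end{equation}
This proves the first claim. If $J$ is unbounded, pick $t_n\in[t_0,n]$ with $J(t_n)\ge\frac12\sup_{[t_0,n]}J$. Then $J(t_n)$, $t_n$ and $\|u_{t_n}\|$ all tend to infinity. So \eqref{eq:record} gives $m_f(t_n)\le2\|u_{t_n}\|$ for large $n$.
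\end{proof}

\begin{lemma}\label{lem:nec}
Suppose $Y_t/A(t)$ tends to $\sqrt WN$ in distribution under some $\pp_{\delta_x}$. Then $A(t)=O(S(t))$. If in addition $d^b_{\delta_{x_t}}(Y_t/A(t),\sqrt WN)\to0$ for some points $x_t\in E$, then $u_t(x_t)/S(t)\to0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ui}, $Y_t/S(t)$ is tight under $\pp_{\delta_x}$. If $A/S\to\infty$ along a sequence, then $Y_t/A(t)\to0$ in probability along it. This contradicts $\pp_{\delta_x}[W]=\varphi(x)>0$.

For the second claim, let $F_L(y):=(y\wedge L)\vee(-L)$. By Lemma \ref{lem:ui},
$$\big|u_t(x_t)/S(t)-\pp_{\delta_{x_t}}[F_L(Y_t/S(t))]\big|\le cL^{-1/2}.$$
For fixed $L$ and large $t$, the functions $y\mapsto F_L(yA(t)/S(t))$ are odd, uniformly bounded and uniformly Lipschitz. Since $\sqrt WN$ is symmetric, the expectation above tends to $0$. Now let $L\to\infty$.
\end{proof}

We shall also use the uniform boundedness principle on the Banach space of finite signed measures, in the following form:
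\begin{equation}\label{eq:BS}
\text{if $g_t\in\bb$ and $\la g_t,\mu\ra$ converges for every $\mu\in\mf$, then $\limsup_{t\to\infty}\|g_t\|<\infty$.}
\end{equation}

\noindent\textbf{Proof of Theorem \ref{thm2}(i):}
Assume \eqref{eq:crit} and put $Z^t:=Y_t/\sigma_f(t)$. Then $\sigma_0(Z^t)=1$, and $\mm(Z^t)$ is bounded for large $t$ by Lemma \ref{lem:record}. For fixed $s$ and large $t$, the profile of $Z^t$ at time $s$ is bounded in absolute value by $|u_{t-s}|/\sigma_f(t-s)$, which tends to $0$ pointwise. So $Z^t\Rightarrow\sqrt WN$ by Proposition \ref{prop:seq}.

Conversely, let $A$ be as in the statement. The means $\la u_t,\mu\ra/A(t)$ tend to $0$ for every $\mu$, so $u_t/A(t)\bto0$ by \eqref{eq:BS}. Suppose that the second alternative of Lemma \ref{lem:record} holds. Then $m_f(t_n)\le CA(t_n)$ and $\sigma_f(t_n)=o(A(t_n))$. Put $Z^n:=Y_{t_n}/A(t_n)$, so that $\mm(Z^n)\le C$ and $\sigma_0(Z^n)\to0$. We claim that $Z^n\to0$ in $L^1(\pp_{\tp})$, which contradicts the choice of $A$.

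To prove the claim, fix $\tau$ and let $h^n$ be the profile of $Z^n$. For $\ell\ge0$, put $\chi(\ell):=\la\vartheta[1]-\vartheta_\ell[1],\tp\ra$, which decreases to $0$ as $\ell\to\infty$. Under $\pp_{\tp}$ the variable $Z^n$ is centred, so \eqref{eq:qv} gives
\begin{equation}\label{eq:early}
\pp_{\tp}[(Z^n_\tau)^2]=\int_0^\tau\Big\la\vartheta\Big[\frac{u_{t_n-s}}{A(t_n)}\Big],\tp\Big\ra\,\ud s .
\end{equation}
By Lemma \ref{lem:nec} and the monotonicity of $S$, for $s\le\tau$ and large $n$,
$$A(t_n-s)\le CS(t_n-s)\le CS(t_n)\le CA(t_n).$$
Hence $u_{t_n-s}/A(t_n)\to0$ pointwise, and these functions are uniformly bounded. So \eqref{eq:early} tends to $0$. Theorem \ref{thm1} with $F(y)=|y|$ now gives $\limsup_n\pp_{\tp}|Z^n|\le C\omega(\tau)$, and the claim follows.

Thus $S=O(\sigma_f)$. By Lemma \ref{lem:nec}, $A=O(\sigma_f)$, and \eqref{eq:crit} follows from $u_t/A(t)\bto0$. Finally, $\pp_{\tp}|Y_t|/A(t)$ and $\pp_{\tp}|Y_t|/\sigma_f(t)$ have the same positive limit, so $A\sim\sigma_f$.\qed

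\medskip
\noindent\textbf{Proof of Theorem \ref{thm2}(ii):}
If $\|u_t\|/\sigma_f(t)\to0$, apply the last assertion of Proposition \ref{prop:seq} to $Y_t/\sigma_f(t)$.

Conversely, assume uniform convergence and choose $x_t$ with $|u_t(x_t)|\ge\|u_t\|/2$. By Lemma \ref{lem:nec}, $\|u_t\|=o(S(t))$. This excludes the second alternative of Lemma \ref{lem:record}, under which $S(t_n)\le3\|u_{t_n}\|$ for large $n$. Hence $S=O(\sigma_f)$, and so $\|u_t\|=o(\sigma_f(t))$.

The final assertion follows from Lemma \ref{lem:record} and Lemma \ref{lem:nec} with $x_t=x$.\qed

\subsection{Small and critical branching cases}

Recall the function
$$\chi(s)=\int_E\tp(\ud x)\int_{\{\la1,\nu\ra>\e^{\lambda s/2}\}}\la1,\nu\ra^2H(x,\ud\nu),$$
which decreases to $0$. From \eqref{eq:sigma},
\begin{align}
v_f^2(t)-\sigma_f^2(t)&=\int_0^\infty\ud s\int_E\tp(\ud x)\int_{\{\la1,\nu\ra>\e^{\lambda s/2}\}}\la u_{t-s},\nu\ra^2H(x,\ud\nu)\label{eq:diff}\\
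&\le\int_0^\infty\|u_{t-s}\|^2\chi(s)\,\ud s .\nonumber
\end{align}

\noindent\textbf{Proof of Corollary \ref{cor}:}
(i) The direct statement is Proposition \ref{prop:seq} applied to $Y_t(f)$. For the converse, note that $\rho_f>0$, because otherwise $Y_t(f)=0$ under $\pp_{\tp}$. Now apply Theorem \ref{thm2}(i) with $A\equiv\rho$.

(ii) By \eqref{eq:diff}, for $t\ge1$,
$$0\le v_f^2(t)-\sigma^2_f(t)\le Ct^{2r}\int_0^t\chi(s)\,\ud s+C=o(t^{1+2r}).$$
So $t^{-r-1/2}\sigma_f(t)\to\varsigma$. Since $m_f(t)=O(t^r)$, the convergence follows from Proposition \ref{prop:seq}, and \eqref{eq:rate} follows from \eqref{eq:two}.

(iii) Take finitely many $w_j>0$ and $\theta_j\in\R$, and let $Z^t:=t^{-r-1/2}\sum_j\theta_jY_{tw_j}(f)$. Then $\mm(Z^t)=O(t^{-1/2})$. Substituting $s=tp$ gives
$$\sigma_0^2(Z^t)=\int_0^\infty\Big\la\vartheta_{tp}\Big[\sum_j\theta_jt^{-r}u_{t(w_j-p)}\Big],\tp\Big\ra\ud p\longrightarrow\varrho^2\int_0^\infty\Big(\sum_j\theta_j(w_j-p)^r1_{\{p<w_j\}}\Big)^2\ud p .$$
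Here we used dominated convergence: for $t\ge1$ the integrand is at most $C\e^{-\lambda(p-\max_jw_j)^+}$. Proposition \ref{prop:seq} and the Cram\'er--Wold device give the convergence of finite dimensional distributions.

The same computation, with a single $w_j=1$ and with $\vartheta$ in place of $\vartheta_{tp}$, shows that $t^{-1-2r}v_f^2(t)\to\varrho^2/(1+2r)$. Finally, if $\varrho>0$, then by \eqref{eq:two} the left side of \eqref{eq:rate} is at least $|\la u_t,\mu\ra|/\sigma_f(t)$. When $\la f^*,\mu\ra\ne0$, this is asymptotic to $\sqrt{1+2r}\,\varrho^{-1}|\la f^*,\mu\ra|\,t^{-1/2}$.\qed

\medskip
\noindent\textbf{Proof of Proposition \ref{prop:log}:}
Condition \eqref{eq:log} with $p=1$ says that $\chi$ is integrable. Suppose $u_t/v_f(t)\bto0$. Since $v_f$ is nondecreasing, $m_f(t)=O(v_f(t))$, and $u_{t-s}/v_f(t)\to0$ pointwise for each $s$. Divide \eqref{eq:diff} by $v_f^2(t)$ and use dominated convergence to get $\sigma_f\sim v_f$. The last assertion follows because $\sigma_f\le v_f$.\qed

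\subsection{Large branching case}

\noindent\textbf{Proof of Theorem \ref{thm2}(iii):}
We start with an observation. Suppose $u_t/A(t)\bto f^*\not\equiv0$. Since $u_{t+s}=\e^{-\lambda s/2}T_su_t$ for $t>0$, we have $u_{t+s}/A(t)\bto\e^{-\lambda s/2}T_sf^*$. Evaluating at a point where $f^*\ne0$ shows that
\begin{equation}\label{eq:ratio}
\ell(s):=\lim_{t\to\infty}\frac{A(t+s)}{A(t)}\ \text{ exists in }[0,\infty),\qquad\text{and}\qquad T_sf^*=\e^{\lambda s/2}\ell(s)f^* .
\end{equation}

(a)$\,\Rightarrow\,$(b). The means converge for every $\mu$, so by \eqref{eq:BS}, $u_t/A(t)\bto f^*$ for some $f^*\in\bb$. Let $Z$ be the limit under $\pp_{\tp}$. Then $v_f^2(t)/A(t)^2\to\Var_{\tp}[Z]\in(0,\infty)$. As $v_f$ is nondecreasing, $\limsup_tA(t-s)/A(t)\le1$ for each $s\ge0$. In $L^2(\pp_{\tp})$,
\begin{equation}\label{eq:cond}
\pp_{\tp}[Z\,|\,\F_s]=\lim_{t\to\infty}\e^{-\lambda s/2}\,\frac{A(t-s)}{A(t)}\,\Big\la\frac{u_{t-s}}{A(t-s)},X_s\Big\ra .
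\end{equation}
If $f^*\equiv0$, this vanishes for all $s$, and so $Z=0$, which is excluded. Hence \eqref{eq:ratio} applies. The function $\ell$ is multiplicative and at least $1$, so $\ell(s)=\e^{(\beta-\lambda/2)s}$ for some $\beta\ge\lambda/2$. Thus $T_sf^*=\e^{\beta s}f^*$, and \eqref{eq:cond} equals $\e^{-\beta s}\la f^*,X_s\ra$. By \eqref{eq:var}, its variance is
$$\la\vartheta[f^*],\tp\ra\int_0^s\e^{(\lambda-2\beta)p}\,\ud p .$$
As $s\to\infty$ this must tend to $\Var_{\tp}[Z]\in(0,\infty)$. So $\la\vartheta[f^*],\tp\ra>0$ and $\beta>\lambda/2$.

(b)$\,\Rightarrow\,$(a). Now \eqref{eq:ratio} holds with $\ell(s)=\e^{(\beta-\lambda/2)s}$. Fix $0<\delta<\min\{\beta-\lambda/2,\lambda/2\}$. Choose $t_0>0$ such that $A(t+1)\ge\e^\delta A(t)$ and $\|u_t\|\le CA(t)$ for $t\ge t_0$. We claim that
\begin{equation}\label{eq:potter}
\|u_{t-s}\|\le C\e^{-\delta s}A(t)\qquad\text{for all }s\ge0,\ t\ge t_0+1 .
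\end{equation}
If $t-s\ge t_0+1$, this follows from $\|u_{t-s}\|\le c\|u_{t-\lceil s\rceil}\|\le CA(t-\lceil s\rceil)$. Note that $u_{t_0+1}\not\equiv0$, since $f^*\not\equiv0$. So taking $s=t-t_0-1$ gives $\e^{\delta t}\le CA(t)$. If $t-s<t_0+1$, then $\|u_{t-s}\|\le C\e^{\delta(t-s)}$, and \eqref{eq:potter} follows again.

The linear functional $Y_t(f)/A(t)-W^{f^*}_\infty$ has profile $\e^{-\lambda s/2}u_{t-s}/A(t)-\e^{-\beta s}f^*$. This tends to $0$ pointwise by \eqref{eq:ratio}, and it is bounded by $C\e^{-(\lambda/2+\delta)s}$ by \eqref{eq:potter}. By \eqref{eq:qv} and dominated convergence, the mean and the variance of this functional tend to $0$ under every $\pp_\mu$. Finally, $\Var_{\tp}[W^{f^*}_\infty]=\la\vartheta[f^*],\tp\ra/(2\beta-\lambda)>0$.\qed

\section{Proofs of the propositions in Section \ref{sec1.3}}\label{sec5}

In each model, $\e^{-2t}T_t$ is the semigroup of a Markov process that is restarted from a fixed law at the rings of a Poisson clock of rate at least $1/2$. Two copies that share this clock can be coupled at its first ring. So Assumption \ref{AS1} holds with $\lambda=2$, $\varphi=1$ and $\tp$ the stationary law.

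\medskip
\noindent\textbf{Proof of Proposition \ref{prop:cards}:}
The given measure $\tp$ is stationary for the motion. After the first jump the sign $j$ is symmetric and independent of $y$. Hence $T_tf(y,j)=\e^{(1-y)t}f(y,j)$, and $u_t(y,j)=\e^{-yt}f(y,j)$ for $t>0$. So $\|u_t\|=1$, $\epsilon(f)=\lambda/2$ and $u_t\bto0$. Also
$$\sigma_f^2(t)=2\int_0^t\la u_s^2,\tp\ra\,\ud s=\alpha\int_0^1y^{\alpha-2}(1-\e^{-2yt})\,\ud y,$$
which has the stated asymptotics. The claims about $f$ follow from Theorem \ref{thm2}(i) and (ii).

For $g$ we have $\sigma_g=\sigma_f$. The mean of $Y_t(g)$ has norm $1$ and equals $1$ at $(0,1)$. When $\alpha>1$, $\sigma_g$ has a finite positive limit, so the last assertion of Theorem \ref{thm2}(ii) excludes convergence to $\sqrt WN$.\qed

\medskip
\noindent\textbf{Proof of Proposition \ref{prop:trunc}:}
Fix $\alpha\in(p,1)$, and put $q_k:=|k|^{-1-\alpha}\e^{-|k|}$ for $k\ne0$. Take no spatial motion and $b\equiv1$. At the origin, let
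$$a(0)=\sum_{k\ne0}q_k-2,\qquad\eta(0,\cdot)=0,\qquad H(0,\cdot)=\sum_{k\ne0}|k|^{-1-\alpha}\e^{-2|k|}\,\delta_{\e^{|k|}\delta_k}.$$
For $k\ne0$, let $a(k)=|k|^{-1}-1$, $\eta(k,\cdot)=(1+|k|^{-1})\delta_0$ and $H(k,\cdot)=0$. Assumption \ref{AS2} and \eqref{eq:log} hold, because $\sum_{k\ne0}|k|^{p-1-\alpha}<\infty$.

The operator $B-2$ generates the chain that jumps from $0$ to $k$ at rate $q_k$, and from $k$ to $0$ at rate $1+|k|^{-1}$. Its stationary law is symmetric, with $\tp_0:=\tp(\{0\})>0$ and $\tp(\{k\})\le q_k$. Let $f(k)=\mathrm{sgn}(k)$. For $t>0$ we have $u_t(0)=0$ and $u_t(k)=\e^{-t/|k|}\,\mathrm{sgn}(k)$ for $k\neq0$. Thus $\|u_t\|=1$.

The contribution of $b$ to either integral in \eqref{eq:sigma} is at most $\sum_{k\ne0}|k|q_k<\infty$. The atom of $H(0,\cdot)$ with index $k$ is counted in $\vartheta_{t-s}$ exactly when $s\le t-|k|$. Hence
\begin{align*}
v_f^2(t)&=\tp_0\sum_{k\ge1}k^{-\alpha}\big(1-\e^{-2t/k}\big)+O(1)\sim\tp_0\,t^{1-\alpha}\int_0^\infty y^{-\alpha}\big(1-\e^{-2/y}\big)\ud y,\\
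\sigma_f^2(t)&=\tp_0\sum_{1\le k\le t}k^{-\alpha}\big(1-\e^{-2(t-k)/k}\big)+O(1)\sim\tp_0\,t^{1-\alpha}\int_0^1y^{-\alpha}\big(1-\e^{2-2/y}\big)\ud y .
\end{align*}
The Riemann sums converge because the integrands are decreasing and integrable. The second integral is positive and strictly smaller than the first. So $\sigma_f(t)/v_f(t)\to c_*\in(0,1)$ and $\sigma_f(t)\to\infty$. Theorem \ref{thm2}(i) completes the proof.\qed

\medskip
\noindent\textbf{Proof of Proposition \ref{prop:drift}:}
Here $\tp=\delta_0$ and $\widehat f=1_{(0,1]}$. For $t>0$ we have $u_t=\e^{t/2}1_{(t,t+1]}$ and $\sigma_f(t)=1$. In particular $\epsilon(f)=1/2<\lambda/2$. Moreover $Y_t(f)=Y_t(1)+\e^{-t}X_t((0,1])$, and $Y_t(1)\Rightarrow\sqrt WN$ by Corollary \ref{cor}(i).

By the branching property, $X$ is distributed as the sum of two independent superprocesses, started from the restrictions of $\mu$ to $(t,t+1]$ and to its complement. The second puts no mass on $(0,1]$ at time $t$, since that mass has mean zero. The total mass of the first is a Feller diffusion, which is extinct by time $1$ with probability $\exp\{-c\,\mu((t,t+1])\}$. This tends to $1$ as $t\to\infty$, so $\pp_\mu(Y_t(f)\ne Y_t(1))\to0$.\qed

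\appendix
\section{Appendix}

\subsection{The cumulant equation with imaginary argument}

For a bounded complex function $f$ with $\mathrm{Re}\,f\ge0$, put
$$\psi_0(f)(x):=b(x)f(x)^2+\int_{\mfo}\big(\e^{-\la f,\nu\ra}-1+\la f,\nu\ra\big)H(x,\ud\nu),$$
so that $\psi(\cdot,f)=\psi_0(f)-Bf$. Since $|1-\e^{-z}|\le|z|$ for $\mathrm{Re}\,z\ge0$, Assumption \ref{AS2} gives
\begin{equation}\label{eq:lip}
\|\psi_0(f)-\psi_0(g)\|\le c\,(\|f\|+\|g\|)\,\|f-g\| .
\end{equation}
The use of the canonical representation for complex arguments in the next proof follows \cite[Section 3.1]{Y25}.

\begin{lemma}\label{lem:complex}
For every $g\in\bb$ there is a measurable complex function $(t,x)\mapsto w_t(x)$, with $\mathrm{Re}\,w_t\ge0$ and $|w_t|\le T_t|g|$, such that
$$\pp_\mu\big[\e^{i\la g,X_t\ra}\big]=\e^{-\la w_t,\mu\ra},\qquad w_t=-iT_tg-\int_0^tT_p\psi_0(w_{t-p})\,\ud p .$$
\end{lemma}

\begin{proof}
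For $0\le f\in\bb$ we have
\begin{equation}\label{eq:VT}
V_tf=T_tf-\int_0^tT_{t-s}\psi_0(V_sf)\,\ud s .
\end{equation}
Indeed, both sides solve $y_t=P_tf+\int_0^tP_{t-s}(By_s-\psi_0(V_sf))\,\ud s$. By Gronwall's lemma, this equation has at most one locally bounded solution.

By \cite[Theorems 1.36 and 2.4]{Li}, there are kernels $\Lambda_t$ and $L_t$ such that
$$V_tf(x)=\Lambda_tf(x)+\int_{\mfo}\big(1-\e^{-\la f,\nu\ra}\big)L_t(x,\ud\nu).$$
Differentiating at $0$ gives $T_tf(x)=\Lambda_tf(x)+\int\la f,\nu\ra L_t(x,\ud\nu)$. Use the displayed formula to define $V_tf$ for $f=z_1g^++z_2g^-$ with $\mathrm{Re}\,z_1,\mathrm{Re}\,z_2\ge0$. Then $\mathrm{Re}\,V_tf\ge0$ and $|V_tf|\le T_t|f|$. As a function of $(z_1,z_2)$, $V_tf(x)$ is continuous, and it is holomorphic in the interior. It is measurable in $(t,x)$ for positive $z_1,z_2$, hence for all $z_1,z_2$ by power series expansion and continuity.

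By dominated convergence and Morera's theorem, both sides of \eqref{eq:VT}, and both sides of the first identity in \eqref{eq:V}, are also continuous in $(z_1,z_2)$ and holomorphic in the interior. The identities hold for positive $z_1,z_2$, so they hold for all of them. Take $(z_1,z_2)=(-i,i)$ and $w_t:=V_t(-ig)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} S. Asmussen and H. Hering. Strong limit theorems for general supercritical branching processes with applications to branching diffusions. \emph{Z. Wahrsch. Verw. Gebiete} 36 (1976), 195--212.

\bibitem{Athreya} K. B. Athreya. Limit theorems for multitype continuous time Markov branching processes I, II. \emph{Z. Wahrsch. Verw. Gebiete} 12 (1969), 320--332; 13 (1969), 204--214.

\bibitem{Bolthausen} E. Bolthausen. Exact convergence rates in some martingale central limit theorems. \emph{Ann. Probab.} 10 (1982), 672--688.

\bibitem{CZ} B. Cloez and N. Zalduendo. Central limit theorems for branching processes under mild assumptions on the mean semigroup. arXiv:2501.18430.

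\bibitem{DH} C. B. C. Dean and E. Horton. Functional central limit theorems for non-local branching Markov processes. arXiv:2502.19382.

\bibitem{FKK} N. Friedman, M. Katz and L. H. Koopmans. Convergence rates for the central limit theorem. \emph{Proc. Nat. Acad. Sci. U.S.A.} 56 (1966), 1062--1065.

\bibitem{Heyde} C. C. Heyde. On the influence of moments on the rate of convergence to the normal distribution. \emph{Z. Wahrsch. Verw. Gebiete} 8 (1967), 12--18.

\bibitem{HY} H. Hou and T. Yang. Law of the iterated logarithm for supercritical non-local spatial branching processes. arXiv:2508.12772.

\bibitem{Janson} S. Janson. Functional limit theorems for multitype branching processes and generalized P\'olya urns. \emph{Stochastic Process. Appl.} 110 (2004), 177--245.

\bibitem{KS} H. Kesten and B. P. Stigum. Additional limit theorems for indecomposable multidimensional Galton--Watson processes. \emph{Ann. Math. Statist.} 37 (1966), 1463--1481.

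\bibitem{Li} Z. Li. \emph{Measure-Valued Branching Markov Processes}. Springer, 2011.

\bibitem{Milos} P. Mi{\l}o\'s. Spatial central limit theorem for supercritical superprocesses. \emph{J. Theoret. Probab.} 31 (2018), 1--40.

\bibitem{RSZ15} Y.-X. Ren, R. Song and R. Zhang. Central limit theorems for supercritical superprocesses. \emph{Stochastic Process. Appl.} 125 (2015), 428--457.

\bibitem{RSZ17a} Y.-X. Ren, R. Song and R. Zhang. Central limit theorems for supercritical branching nonsymmetric Markov processes. \emph{Ann. Probab.} 45 (2017), 564--623.

\bibitem{RSZ17b} Y.-X. Ren, R. Song and R. Zhang. Functional central limit theorems for supercritical superprocesses. \emph{Acta Appl. Math.} 147 (2017), 137--175.

\bibitem{Rollin} A. R\"ollin. On quantitative bounds in the mean martingale central limit theorem. \emph{Statist. Probab. Lett.} 138 (2018), 171--176.

\bibitem{Y25} T. Yang. Fluctuations of the linear functionals for supercritical non-local branching superprocesses. arXiv:2503.17929.

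\bibitem{Y26} T. Yang. Functional limit theorems for weighted occupation times of supercritical superprocesses. arXiv:2610.12503.

\end{thebibliography}

\end{document}
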